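\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Propagation of folds towards a vertex]{Propagation of folds towards a vertex: Every polyhedron flattens continuously with finitely many creases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study motions that press a polyhedral surface into a plane while preserving lengths and never letting the surface cross itself. Such motions were known for special classes of polyhedra, and in general only with infinitely many creases. We prove that every compact polyhedral surface embedded in $\R^3$ can be flattened continuously with a number of creases that stays bounded throughout the motion. After describing how a flat fold passes a corner, we propagate a fold along closely spaced, rescaled sections of the cone at a vertex. Small displacements of these foldlines change the shape of the cone, and finitely many of them lead to a cone on which the propagation can be brought to an end.
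\end{abstract}

\maketitle

\section{Introduction}
A closed polyhedron with rigid faces and hinged edges cannot be collapsed, because its volume does not change as it flexes \cite{bellows}. A polyhedron made of paper behaves differently, since new creases can appear and travel across the faces. In 2001 Demaine, Demaine and Lubiw asked whether every polyhedron can be flattened in this way, by a continuous motion that neither stretches the surface nor lets it pass through itself. The question is Open Problem 18.1 in the monograph of Demaine and O'Rourke \cite{gfa}.

If only the final state is required, Bern and Hayes \cite{bernhayes} showed that every compact orientable polyhedral surface can be folded flat. Continuous motions were found for convex polyhedra \cite{inv,skeleton} and for orthogonal and semi-orthogonal ones \cite{orthogonal}. The strongest result known to us is due to Abel, Demaine, Demaine, Ku, Lynch, Itoh and Nara \cite{infinite}. They flatten every polyhedral surface by cutting it into horizontal slabs and pleating each of them. Their slabs have to become thinner and thinner near a vertex, so that the motion has countably many creases and leaves the standard model of paper folding. Whether finitely many creases suffice was left open.

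We answer this question affirmatively (Theorem \ref{main}). The surface may have any genus, be knotted or have boundary, and the number of creases is bounded independently of time.

The idea comes from Alese's work on curved folding \cite{alese}. There, one prescribes the next foldline, and the rulings beyond it are determined by the fold that is already present. If the foldlines are closely spaced copies of one curve, rescaled about a centre, then two consecutive folds almost undo each other, and the propagation continues through any finite number of them \cite[\S\S 5--6]{alese}. The horizontal sections of the cone at a vertex form just such a family, and we propagate a flat, polygonal fold along them. The new point is to use the freedom in placing the foldlines as a control. By tilting them slightly we arrive at a section of a \emph{different} cone, isometric to the first. In finitely many rounds we reach a cone whose tip needs a single foldline.

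No statement of \cite{alese} is used as a lemma. Slicing by parallel planes and pleating the slabs is taken from \cite{orthogonal,infinite}, and Lemma \ref{wedge} is a version of the corner gadgets of \cite{infinite}, adapted to our purposes. The last foldline near a vertex is of the kind used in Brehm's extension theorem \cite{brehm}, and the motion is obtained from static foldings by rescaling, as in the Alexander trick. We stress that our creases move, as they must for a closed surface, and that layers of paper are allowed to touch.

In \S\ref{seams} we fix the model and the notation. In \S\ref{local} we describe how a fold passes a corner, and in \S\ref{cones} we construct cones whose tip can be folded directly. The propagation from one cone to a nearby one is carried out in \S\ref{next}, and iterated in \S\ref{several} to deal with an arbitrary vertex. In \S\ref{motion} the local constructions are assembled into a motion.

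\section{Foldings and seams}\label{seams}
We write $\R^3=\R^2\times\R$, with projection $\pi$ onto the first factor and height $z$. A \emph{polyhedral surface} $P$ is a compact $2$-manifold, possibly with boundary, embedded in $\R^3$ as a finite union of triangles. A \emph{folding} is a continuous map to $\R^2$ or $\R^3$ whose domain can be cut into finitely many convex polygons, each mapped isometrically. In local models the polygons may be unbounded.

A \emph{continuous flattening} of $P$ consists of foldings $f_t\colon P\to\R^3$ and functions $h_t\colon P\to\R$, jointly continuous in $t\in[0,1]$ and in the point, such that $f_0$ is the inclusion, $f_1(P)$ lies in a horizontal plane, and
\begin{equation}\label{noncrossing}
f_t+\varepsilon h_t\,e_3\ \text{ is injective for all } t\in[0,1] \text{ and all } \varepsilon>0 .
\end{equation}
Thus the motion is a uniform limit of isotopies, and wherever layers touch, $h_t$ records their stacking order. All our functions $h_t$ will be semialgebraic.

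A \emph{pressing} of a slab $S=P\cap\{a\le z\le b\}$ is an injective continuous map $(\varphi,h)\colon S\to\R^2\times[a,b]$ such that $\varphi$ is a folding. We require that it agree with the inclusion where $z=a$ or $z=b$, and that $h$ take the values $a,b$ nowhere else.

Pressings will be built by sweeping. We call the surface to be folded the \emph{source}. Away from its vertices it is intrinsically flat, and we unfold it locally into the plane without further comment. A \emph{seam} is a disjoint union of oriented polygonal lines in the source, together with an injective map of this union to $\R^2$ that is isometric on every edge. Each line is closed or ends with two infinite edges. A seam has a \emph{forward} side, and we orient the source so that this is its left. Horizontal sections without vertices, mapped by $\pi$, are seams, with the forward side pointing upwards.

The map on an edge extends to exactly two isometries of the plane, the \emph{frames} of the edge. The frame of \emph{side} $+$ sends the forward side to the left of the image edge, and the frame of side $-$ sends it to the right.

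In a \emph{step}, the vertices of a seam move linearly in time, both in the source and in the image, subject to two conditions:
\begin{itemize}
\item each edge sweeps forward a convex quadrilateral, a triangle or a half-strip, which is mapped by one of its frames;
\item the image is embedded at all times.
\end{itemize}
A triangle occurs when an edge grows out of a vertex or shrinks to one. A \emph{band} is a finite sequence of steps. We call its intermediate seams \emph{foldlines} and the paths of the vertices \emph{rulings}.

Since all edges move forward, the sweeping is a local homeomorphism into the source. By a degree count it covers the region between the first and the last seam exactly once. The frames define a folding $\varphi$ of this region. If $h$ is the time at which a point is swept, then $(\varphi,h)$ is injective by the second condition. That condition will always be checked as follows.

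\begin{obs}\label{embedded}
Take an embedded union of polygonal lines, whose infinite edges point in distinct directions. Replace each corner by one or two sufficiently close vertices, keeping the directions of the infinite edges. Suppose that each new short edge has positive scalar product with $t_1+t_2$, where $t_1,t_2$ are the unit tangents of the two old edges at that corner. Then the result is embedded, because near each corner it is a graph over the line spanned by $t_1+t_2$.
\end{obs}

\section{Local folding at a corner}\label{local}
Displacements are recorded by pairs $Z=(X,Y)$, with $X$ a vector in the source and $Y$ a vector in the image. We put $q(Z)=|X|^2-|Y|^2$. Consider an edge with unit tangents $T$ in the source and $t$ in the image, and let $J$ be the anticlockwise quarter turn. We say that $Z$ is \emph{adapted} to the edge if $\langle X,T\rangle=\langle Y,t\rangle$. In this case
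\[
q(Z)=U^2-u^2,\qquad\text{where } U=\langle X,JT\rangle,\quad u=\langle Y,Jt\rangle .
\]
An adapted vector is \emph{of side} $\sigma$ if $U>0$ and $u=\sigma U$. This means that $X$ points forward and is sent to $Y$ by the frame of side $\sigma$.

At a corner we distinguish the incoming and the outgoing edge by the indices $1$ and $2$. Let $K,\kappa\in(-\pi,\pi)$ be the turning angles in the source and in the image. In analogy with proper curved folds, we call the corner \emph{proper} if $|K|<|\kappa|$.

\begin{lemma}\label{rulings}
At a proper corner, for each $\sigma$ there is a vector, unique up to a positive factor, that is of side $\sigma$ for the first edge and of side $-\sigma$ for the second. If $\sigma\kappa>0$, its source component makes an angle smaller than $|\kappa|$ with $T_2$. Conversely, a corner admitting such a vector is proper.

Moreover, at a proper corner every vector that is adapted to both edges and has $|u_1|<U_1$ is a sum of two such vectors, one for each $\sigma$.
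\end{lemma}

\begin{proof}
Let $X$ make the angle $\alpha$ with $T_2$, and hence $\alpha+K$ with $T_1$. Both angles must lie in $(0,\pi)$. The vector $Y$ must have the same length as $X$, and make the angles $-\sigma\alpha$ with $t_2$ and $\sigma(\alpha+K)$ with $t_1$. This is possible exactly when
\[
2\alpha+K\equiv\sigma\kappa\pmod{2\pi}.
\]
At a proper corner the only solution is $\alpha=(\sigma\kappa-K)/2$ if $\sigma\kappa>0$, and $\alpha=\pi+(\sigma\kappa-K)/2$ if $\sigma\kappa<0$. Conversely, a solution gives $\cos K-\cos\kappa=2\sin\alpha\,\sin(\alpha+K)>0$.

Since $t_1,t_2$ are independent, the vectors adapted to both edges form a plane. The two vectors just found can be normalized to have $(U_1,u_1)=(1,\pm1)$. So they span this plane, and their positive combinations are the vectors with $|u_1|<U_1$.
\end{proof}

A single ruling thus forces the two edges to move to opposite sides. To move them to the same side we insert a short edge between them.

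\begin{lemma}\label{split}
At a proper corner, let $D$ be adapted to both edges with $|u_1|<U_1$, and fix $\sigma$. For every sufficiently small $\alpha>0$ there are decompositions
\[
D=V_1^++V_1^-=V_2^++V_2^-
\]
with the following properties.
\begin{enumerate}
\item For the $k$-th edge, $V_k^+$ is of side $\sigma$ and $V_k^-$ is of side $-\sigma$. The source component of $V_2^+$ makes the angle $\alpha$ with $T_2$.
\item The vector $E=V_2^+-V_1^+$ has $q(E)=0$, and its image component has positive scalar product with $t_1+t_2$.
\item For an edge with direction $E$, both $V_k^+$ are of side $-\sigma$ and both $V_k^-$ are of side $\sigma$.
\end{enumerate}
The bound on $\alpha$ can be chosen locally uniformly in the corner and in $D$.
\end{lemma}

\begin{proof}
By Lemma \ref{rulings} we can write $D=V^++V^-$, where $V^+$ has sides $(\sigma,-\sigma)$ and $V^-$ has sides $(-\sigma,\sigma)$. In particular $|u_2(D)|<U_2(D)$.

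Place the corner at the origin, and let $G_1,G_2$ be the frames of side $\sigma$. Let $W$ be $G_2$ preceded by the reflection in the line making the angle $\alpha$ with $T_2$. Each $G_k^{-1}W$ reverses orientation and fixes the origin, so it is a reflection. Define $V_k^+=(X_k,G_kX_k)$, where $X_k$ lies on its axis and
\[
\langle X_k,JT_k\rangle=\tfrac12\bigl(U_k(D)+\sigma u_k(D)\bigr).
\]
Then $V_k^-=D-V_k^+$ is of side $-\sigma$ for the $k$-th edge, which gives (1).

As $\alpha\to0$, the isometry $W$ tends to the frame of side $-\sigma$ of the second edge. Hence $V_1^\pm\to V^\pm$. At the same time $V_2^+$ goes to infinity, and the direction of $E$ tends to $(T_2,t_2)$. Since $W$ sends the source component of each $V_k^+$ to its image component, $q(E)=0$. This gives (2).

The vectors $V_1^\pm$, $V_2^\pm$ and their differences $\pm E$ are null for $q$. By polarization, all $V_k^\pm$ are adapted to the direction $E$, and they satisfy $|u|=|U|$. Their normal components with respect to $E$ do not depend on $k$, and tend to those of $V^\pm$ with respect to the second edge. This gives (3). All the limits are locally uniform in the data.
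\end{proof}

We now describe how a face is pleated. Consider the strip $0\le z\le1$ of a non-horizontal plane whose horizontal lines are oriented. Let $w$ be its width, and let $d$ be the horizontal offset of its top line to the left of its bottom line. Then $w^2-d^2=1$, and we put
\[
r^\pm=\tfrac12(w\pm d)>0,\qquad\text{so that } 4r^+r^-=1 .
\]
A \emph{staircase} is a path $(s^+,s^-)$ from $(0,0)$ to $(1,1)$ made of finitely many segments in the positive coordinate directions. The strip \emph{follows} the staircase if, at time $h=(s^++s^-)/2$, its seam is the bottom line displaced by an adapted vector with
\begin{equation}\label{follow}
U=s^+r^++s^-r^-,\qquad u=s^+r^+-s^-r^- .
\end{equation}
This defines a pressing of the strip.

A \emph{wedge} is a union of two non-coplanar half-planes with a common non-horizontal edge. The corner of its horizontal sections is proper. Indeed, the two horizontal rays and the edge span a nondegenerate spherical triangle, one side of which is $\pi-|\kappa|$ while the other two add up to $\pi-K$. The triangle inequality, and the fact that the perimeter is less than $2\pi$, give $|K|<|\kappa|$. The displacement $D$ along the edge from height $0$ to height $1$ is adapted to both faces and has $q(D)=1$, so $|u_1|<U_1$.

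\begin{lemma}\label{wedge}
For every staircase, and for every choice of orientations of the two faces, the slab $0\le z\le1$ of a wedge has a pressing in which both faces follow the staircase outside a compact set.
\end{lemma}

\begin{proof}
Orient the sections as on the first face. If the second face has the opposite orientation, the two edges have to move to opposite sides. We then write $D=V^++V^-$ by Lemma \ref{rulings}, with $V^+$ of side $+$ for the first edge, and place the corner at $s^+V^++s^-V^-$.

If the orientations agree, we apply Lemma \ref{split} with $\sigma=+$. Wherever $s^+\ge s^-$, we use the two vertices
\begin{equation}\label{vertices}
s^+V_k^++s^-V_k^-,\qquad k=1,2 .
\end{equation}
They differ by $(s^+-s^-)E$. By (1) and (3) all three edges move forward under their frames, and by (2) the image is embedded. Wherever $s^-\ge s^+$ we do the same with $\sigma=-$, exchanging $s^+$ and $s^-$. On the diagonal both recipes give the single vertex $s^+D$.
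\end{proof}

\section{Local folding at the apex of a cone}\label{cones}
Near a vertex, a surface is a cone. We put the apex at the origin, assume that no edge is horizontal, and look at the part with $z\ge0$. It is determined by its section at height $1$, which we call a \emph{profile}. A profile is either one simple closed polygon or a finite union of disjoint polygonal \emph{arcs}. Each arc has two infinite edges, parallel to two rays along which the cone meets $\{z=0\}$. All these rays are distinct. By a \emph{corner} we mean a vertex with nonzero turning angle. As for wedges, every corner is proper. We use the same letter for a profile and for its cone.

The \emph{angle} $\Lambda$ of a component is the length of its central projection to the unit sphere, that is, the intrinsic angle of the corresponding part of the cone. Let $\omega\le\pi$ be the angle between the two rays of an arc. Then $\Lambda>\omega$, unless the arc is a straight line.

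We orient each arc so that the anticlockwise sector from its first ray to its second has angle $\omega$, making a choice if $\omega=\pi$. We call this the \emph{sector} of the arc. Since the arcs are disjoint, at most one of them has $\omega=\pi$, and any two sectors are nested or meet only at the origin. Closed components are oriented arbitrarily.

Two profiles are \emph{compatible} if corresponding components have the same angle and coincide outside a bounded set. Their cones are then isometric, and we regard them as one source with two different families of sections. A profile is \emph{admissible} if every component other than a straight line has at least two corners. It is \emph{pressable} if the slab $0\le z\le1$ of its cone has a pressing in which, outside a compact set, all unbounded faces follow a common staircase. Our aim is to show that every profile is pressable.

\begin{obs}\label{recognize}
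Suppose that a seam runs once across each sector of the source, or once around the apex, and has the apex on the backward side of every edge. Suppose also that $|x|^2-|y|^2$ is a constant $H^2>0$ along it, where $|x|$ is the distance of a point from the apex and $y$ is its image. Then $x\mapsto(y,H)$ extends by homogeneity to an isometry onto a cone, and the seam is the section of this cone at height $H$. The quantity $|x|^2-|y|^2$ is constant along an edge whenever the position vector $(x,y)$ of one of its points is adapted to it.
\end{obs}

\begin{lemma}\label{doubling}
For every profile $C$ there is an admissible profile $C_1$ such that $C$ is pressable if $C_1$ is.
\end{lemma}

\begin{proof}
At every corner of $C$, apply Lemma \ref{split} with $\sigma=+$ to its position vector $D$, which has $q(D)=1$. Let the faces move according to \eqref{follow} and the vertices according to \eqref{vertices}, as $(s^+,s^-)$ goes from $(1,1-\varepsilon)$ to $(1,1)$. For small $\varepsilon>0$ this is a step, by Observation \ref{embedded}, and it ends at the section of height $1$.

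The position vectors of the vertices of the initial seam are adapted to their edges and have $U>0$. Since $V_k^\pm$ are null, they also have $q=s^+s^-=1-\varepsilon$. By Observation \ref{recognize} the initial seam is a section of a cone $C_1$. Each corner of $C$ has been replaced by two vertices, which are proper corners by Lemma \ref{rulings}, so $C_1$ is admissible.

If $C_1$ is pressable, we rescale its pressing so that it ends at this seam, and append the step above. The unbounded faces then follow the staircase of $C_1$, with its second coordinate multiplied by $1-\varepsilon$, and finally the segment from $(1,1-\varepsilon)$ to $(1,1)$.
\end{proof}

A cone that is nearly horizontal, and zigzags about the apex, can be pressed with one foldline.

\begin{lemma}\label{fan}
Every profile is compatible with an admissible pressable profile.
\end{lemma}

\begin{proof}
We first draw a planar figure. For an arc with $\Lambda>\omega$, measure polar angles from its first ray and choose points $y_1,\dots,y_{2m}$ with polar angles $\vartheta_1=0$, $\vartheta_{2m}=\omega$ and $\vartheta_i\in(0,\omega)$ otherwise. We ask that the increments $\vartheta_{i+1}-\vartheta_i$ be alternately positive and negative, starting and ending with a positive one. We also ask that their absolute values be less than $\pi/2$ and add up to $\Lambda$.

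Let the radii $|y_i|$ decrease so fast that the distance from the origin decreases along every segment $y_iy_{i+1}$. Add the two radial half-lines going outwards from $y_1$ and $y_{2m}$. The result is an embedded arc in the given sector. If one sector lies inside another, we take all the radii of the inner one larger than those of the outer one. Then the arcs are disjoint. A straight component is represented by the parallel line through the origin, which misses the other arcs.

For a closed profile we use the same zigzag, with an auxiliary angle $\omega<\min(\pi,\Lambda)/2$ and with increments whose absolute values add up to $\Lambda-\omega$. We close it by the segment $y_{2m}y_1$. If $|y_{2m}|$ is small enough, this segment meets the zigzag only at its ends.

Now let $\mu>0$ be small. Translate each infinite edge perpendicularly to its left by $\mu r^+$, together with its endpoint, where $r^+$ belongs to the corresponding face of the given profile. Adjust $\vartheta_2$ on each component so that the angles subtended at the origin by all its edges again add up to $\Lambda$. The figure remains embedded. Its edges run alternately clockwise and anticlockwise about the origin, the infinite ones clockwise.

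Join the figure to the origin by triangles and half-strips. Unfolded, these form a neighbourhood of the apex and of the horizontal rays of the source. Letting the figure grow from the origin by homotheties therefore gives a first step. It starts from the section at height $0$, and its sides alternate, being $+$ on the infinite edges. At its end, the position vector $V^+$ of each vertex has opposite sides for the two adjacent edges. By Lemma \ref{rulings} all corners are proper.

In the second step every edge moves to the other side. At each corner let $V^-$ be the second vector of Lemma \ref{rulings}, scaled so that $q(V^++V^-)=\mu^2$. For each of the two adjacent edges this condition reads
\[
4\,U(V^+)\,U(V^-)=\mu^2 .
\]
Hence both ends of an edge advance by the same distance, and the edge stays parallel to itself. This distance is $O(\mu^2)$ for a bounded edge and $\mu r^-$ for an infinite one. A straight component is likewise moved by $\mu r^-$.

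As $\mu\to0$, the turning angles in the image stay away from $0$ and $\pm\pi$. So the image components of the vectors $V^-$ are $O(\mu)$, and since $q(V^-)=0$ the same holds for the source components. For small $\mu$ we therefore obtain a step.

By Observation \ref{recognize}, the final seam is the section at height $\mu$ of a cone. Its components have the prescribed angles. Its unbounded faces have $(U,u)=\mu(w,d)$ at height $\mu$, so they lie in the prescribed planes. Its profile is thus compatible with the given one, and it is admissible. Rescaled by $1/\mu$, the two steps form a pressing with the staircase $(0,0),(1,0),(1,1)$.
\end{proof}

\section{Propagation to the next foldlines}\label{next}
In this section we connect a section of one cone to a slightly smaller section of a nearby cone. Two profiles with corresponding corners are called close if their corresponding corners are close.

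\begin{lemma}\label{propagate}
For every profile $C$ there is $\lambda\in(0,1)$ with the following property. Let $C'$ and $C''$ be compatible with $C$, have corners corresponding to those of $C$, and be sufficiently close to $C$. Then there is a band from the section of $C''$ at height $\lambda$ to the section of $C'$ at height $1$, in which the unbounded faces follow a common staircase from $(\lambda,\lambda)$ to $(1,1)$. In particular, $C'$ is pressable if and only if $C''$ is.
\end{lemma}

\begin{proof}
We begin with the case $C'=C''=C$. Fix $\sigma$, and apply Lemma \ref{split} to the position vector $D$ of each corner. Starting from $\lambda D$, displace the two vertices $k=1,2$ at this corner successively by
\[
(1-\lambda)\tfrac23V_k^+,\qquad(1-\lambda)\tfrac13V_k^-,\qquad(1-\lambda)\tfrac13V_k^+,\qquad(1-\lambda)\tfrac23V_k^- .
\]
After the four moves they differ by $(1-\lambda)E$ times $\frac23,\frac13,\frac23$ and $0$. If $\lambda$ is close to $1$, Observation \ref{embedded} shows that this is a band. We call it the \emph{reference band}. Every face is crossed by three distinct parallel foldlines, and the unbounded faces follow a staircase.

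We now perturb the reference band, treating first the faces and then the corners. On unbounded faces nothing is changed, which is possible because the profiles are compatible.

For a bounded face, let $G^0$ be the frame of side $\sigma$ of the initial edge, and $G^3$ the frame of side $-\sigma$ of the final edge. We need three foldlines, close to the reference ones, whose reflections satisfy
\[
G^3=G^0R_1R_2R_3 .
\]
Keep $R_3$ as in the reference band, and put $M=(G^0)^{-1}G^3R_3$. This isometry preserves orientation and is close to a nonzero translation. Fix a point $a$ on the second reference foldline, and let $R_1$ be the reflection in the perpendicular bisector of $a$ and $M(a)$. Then $R_2=R_1M$ reverses orientation and fixes $a$, so it is a reflection. We put $G^1=G^0R_1$ and $G^2=G^1R_2$.

Next consider a corner. Its two faces $k=1,2$ now carry frames $G_k^0,\dots,G_k^3$ and three foldlines each. Let $W^0$ be $G_2^0$ preceded by the reflection in the line through the initial corner that is parallel to the reference ruling of the second face. Then $W^0$ agrees with both $G_k^0$ at that corner.

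Suppose that $W^j$ has been defined, has the orientation opposite to that of the $G_k^j$, and agrees with each of them at some point. Then $(G_k^j)^{-1}W^j$ is a reflection, and we take its axis as the ruling on the $k$-th face. If $j<3$, this ruling meets the next foldline of that face at a point $p_k$. We use $p_1p_2$ as the short edge of the foldline, and let $W^{j+1}$ be $W^j$ preceded by the reflection in the line $p_1p_2$. Then $W^{j+1}$ agrees with $G_k^{j+1}$ at $p_k$, and the induction continues.

For $j=3$, the two rulings meet at a point where $G_1^3=W^3=G_2^3$. The final corner is proper, so $(G_1^3)^{-1}G_2^3$ is a nontrivial rotation about it. Hence the rulings meet exactly at the final corner.

When $C'=C''=C$ this construction reproduces the reference band. There all the intersections used are transversal, and $p_1\ne p_2$. So the construction depends continuously on the data. For nearby data the quadrilaterals and triangles remain convex and are swept forward, and each of them is mapped by its frame $G_k^j$ or $W^j$. The short edges keep positive scalar product with $t_1+t_2$, and Observation \ref{embedded} shows that we have a band.

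Finally, if $C''$ is pressable, we rescale its pressing by $\lambda$ and append the band. This presses $C'$. The roles of $C'$ and $C''$ can be exchanged.
\end{proof}

The short edge that appears inside the band can also be used to change the number of corners.

\begin{lemma}\label{merge}
For every corner $c$ of a profile $C$ there is $\kappa_0>0$ with the following property. Let $C_n$ be profiles compatible with $C$ and converging to it, in which $c$ is replaced by two corners joined by an edge whose length tends to $0$. Suppose that the turning angle of one of these two corners converges to $\kappa_*$, with $0<|\kappa_*|<\kappa_0$. Then for large $n$ the profile $C_n$ is pressable if and only if $C$ is. The number $\kappa_0$ depends only on $c$ and on the directions of its two edges, and can be chosen locally uniformly in them.
\end{lemma}

\begin{proof}
The two edges in Lemma \ref{split} can be exchanged by reversing the orientation. So we may assume that the corner with the small turning angle is the second of the two. Choose $\sigma=-\operatorname{sgn}\kappa_*$.

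At this corner, Lemma \ref{rulings} gives a vector of side $-\sigma$ for the short edge and of side $\sigma$ for the following edge. Its angle with the latter converges to some $\alpha\in(0,|\kappa_*|)$. We take $\kappa_0$ so small that Lemma \ref{split} applies at $c$ with every such $\alpha$. We then construct the reference band of $C$, using this $\sigma$ throughout and this $\alpha$ at $c$.

Repeat the proof of Lemma \ref{propagate}, starting from the section of $C_n$ at height $\lambda$ and ending at the section of $C$ at height $1$. The only change is at $c$, where we take for $W^0$ the frame of side $-\sigma$ of the short edge. It agrees with $G_1^0$ at one end of this edge and with $G_2^0$ at the other. By the choice of $\alpha$, it converges to the frame $W^0$ of the reference band.

The two first rulings are those of Lemma \ref{rulings} at the two ends of the short edge, so they point to its forward side. They also converge to the reference rulings. Hence the short edge sweeps a convex quadrilateral, namely a triangle close to the reference one with a small tip cut off. Its initial direction is close to $t_2$, so after decreasing $\kappa_0$ Observation \ref{embedded} still applies. The rest of the construction is unchanged, and shows that $C$ is pressable if $C_n$ is.

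For the converse we need a band from $C$ at height $\lambda$ to $C_n$ at height $1$. We construct it from the top downwards. Exchanging forward and backward replaces $K$ by $-K$ and the displacement $(1-\lambda)D$ by its negative. The hypotheses of Lemmas \ref{rulings} and \ref{split} are preserved, and the same argument applies.
\end{proof}

\section{Propagation to several foldlines}\label{several}
We can now deal with an arbitrary vertex.

\begin{prop}\label{allcones}
Every profile is pressable.
\end{prop}

Two lemmas precede the proof. By a \emph{deformation} we mean a continuous path of compatible admissible profiles on which finitely many distinct vertices are marked and move continuously. All corners must be marked, but a marked vertex need not be a corner. At finitely many times we may add or remove marks at points that are not corners.

\begin{lemma}\label{invariance}
A deformation starts at a pressable profile if and only if it ends at one.
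\end{lemma}

\begin{proof}
It suffices to show that pressability is locally constant. Let $C$ be an admissible marked profile, and let $C'$ be a compatible one with nearby marks. Over each edge of $C$, taken from corner to corner or from a corner to infinity, $C'$ is the graph of a piecewise linear function with small values and slopes. We extend these graphs slightly, so that the corners near those of $C$ are the intersections of consecutive graphs. The breaks of the graphs are additional corners with small turning angles, and we remove them one at a time.

Take a graph that has breaks, and an end of it that lies at a corner $c$ of $C$. Slide the break nearest to $c$ towards $c$. In doing so, prolong the segment behind the break, and translate the segment between the break and $c$ parallel to itself, until this segment shrinks to a point. The infinite edges stay on their lines, and all values and slopes remain small.

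This changes the angle $\Lambda$ slightly, and we restore it at each moment as follows. By admissibility, the component of $C$ has a bounded edge. Turning that edge about one of its ends makes the other end slide along the next edge. By the first variation of spherical length, this changes $\Lambda$ with nonzero derivative. So the implicit function theorem lets us restore $\Lambda$ by adding a small linear function to the graph over this edge. No break is created or destroyed in the process.

Until the segment disappears, we have a path of compatible profiles with corresponding corners. Along it pressability is constant by Lemma \ref{propagate}. At the end of the path Lemma \ref{merge} applies, provided that $C'$ is close enough to $C$, since $\kappa_0$ is locally uniform. The number of breaks is bounded by the number of marks. After all of them have been removed, we have a profile that is close to $C$ and has corresponding corners. A last application of Lemma \ref{propagate} concludes the proof.
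\end{proof}

\begin{lemma}\label{connected}
Any two compatible admissible profiles are joined by a deformation.
\end{lemma}

\begin{proof}
We deform both profiles to the same one. At first we allow the angle of a component to fall below its prescribed value $\Lambda$, and afterwards we make up the difference. We use the fact that spherical perimeter is strictly increasing under inclusion of convex polygons. In particular, \emph{cutting an ear} strictly decreases the angle. By this we mean moving a vertex across an empty triangle to the midpoint of the segment joining its neighbours.

Suppose first that the profile consists of arcs. A straight component is left where it is. On every other arc choose points $p,p'$ on the two infinite edges, and a point $m$ on the bisector of its sector, all at a large distance $\rho$ from the origin. We use the same points for both profiles, and take $\rho$ much larger for an inner sector than for any sector containing it. The \emph{standard arc} consists of the path $pmp'$ and of the infinite edges beyond $p$ and $p'$. Its angle tends to $\omega$ as $\rho\to\infty$, so we may assume that it is less than $\Lambda$.

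We move the arcs to their standard positions one at a time, inner sectors first. The part of an arc between $p$ and $p'$ bounds, together with $pmp'$, a simple polygon $Q$ that is convex at $m$. When the turn of this arc comes, $Q$ meets no other component. Indeed, the arcs of inner sectors have already been moved far away, and the remaining components lie on the other side of the arc.

Triangulate $Q$ by diagonals. A diagonal that does not end at $m$ cuts off a polygon containing an ear whose tip is different from $p,m,p'$. We cut such ears until all triangles have $m$ as a vertex. From then on, every convex vertex of $Q$ other than $p,m,p'$ is an ear, since it forms a convex quadrilateral with its two neighbours and $m$. We cut these as well. What remains is a convex chain from $p$ to $p'$ inside the triangle $pmp'$. We expand it to $pmp'$ by taking its convex hull with a point that moves along a segment to $m$. During this last stage the angle is at most that of the standard arc. Thus the angle is less than $\Lambda$ from the moment the arc begins to move.

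To make up the difference, choose on the first infinite edge, beyond $p$, a short segment carrying a small rectangle. We take the rectangle disjoint from everything that moves and from the other components. Replace the segment by $N$ triangular teeth of a common height, contained in the rectangle. The angle gained is continuous and strictly increasing in the height. It vanishes at height $0$ and, for large $N$, exceeds $\Lambda$ at full height. So at each moment exactly one height restores the angle $\Lambda$, and this height varies continuously. A component either has not yet moved or has teeth of positive height, so the profile remains admissible. Both profiles end at the standard arcs with the same teeth.

If the profile is a closed polygon, we single out one edge and cut ears until only a triangle on that edge remains. We shrink this triangle into itself. Once it is small enough, we can carry it through triangles of angle less than $\Lambda$ to a fixed small triangle, with the chosen edge going to a fixed edge. The teeth are placed on the outer side of the middle third of the chosen edge, in a thin rectangle that moves with it. By compactness, one thickness and one $N$ serve for the whole motion and for both profiles.
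\end{proof}

\begin{proof}[Proof of Proposition \ref{allcones}]
By Lemma \ref{doubling} we may assume that the profile is admissible. By Lemma \ref{fan} it is compatible with an admissible pressable profile. The two are joined by a deformation by Lemma \ref{connected}, and Lemma \ref{invariance} gives the claim.
\end{proof}

\begin{obs}
Each band brings us closer to the apex by a definite factor, and only the change of shape it achieves is small. If the shape were kept fixed, the foldlines would accumulate at the apex, as they do in \cite{infinite}. Because a cone is invariant under scaling, there is room for any finite number of bands. This is why compactness of the deformation is all we need.
\end{obs}

\section{Continuous flattening}\label{motion}
\begin{theorem}\label{main}
Every polyhedral surface $P\subset\R^3$ has a continuous flattening $(f_t,h_t)$ for which there is a number $N$ such that each $f_t$ is isometric on each of at most $N$ triangles covering $P$. Moreover, if the vertices of $P$ have distinct heights, then for every $\eta>0$ the flattening can be chosen so that $|\pi\circ f_t-\pi|\le\eta$ for all $t$.
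\end{theorem}

After a rotation we may assume that the vertices have distinct heights. The proof rests on the following local statement.

\begin{lemma}\label{slab}
For every $c\in\R$ there is $\delta(c)>0$ such that the slabs $P\cap\{c\le z\le c+\delta\}$, for $0<\delta\le\delta(c)$, have pressings with a bounded number of pieces. These pressings depend continuously on $\delta$ and move points by $O(\delta)$. The same holds for the slabs $P\cap\{c-\delta\le z\le c\}$.
\end{lemma}

\begin{proof}
The second statement follows from the first by reflection. The level $c$ contains at most one vertex $v$. If $v$ is an interior vertex, we consider the upper half of the cone at $v$. If $v$ lies on the boundary, we first complete its link to a simple closed spherical polygon with no corner on the equator, and discard the added faces at the end. Proposition \ref{allcones} provides a pressing of this cone and a staircase. If there is no vertex at level $c$, or its cone has no unbounded face, we choose any staircase.

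For small $\delta$, the slab away from $v$ consists of strips of planar pieces of $P$. We merge adjacent coplanar strips. Each resulting strip is straight, so it is attached to at most one arc of the profile at $v$, and at one place only. If it is attached to an arc, it inherits the orientation of that arc. The other strips are oriented arbitrarily.

We let all strips follow the staircase, rescaled by $\delta$. Where two strips meet along an edge of $P$ we use the pressing of Lemma \ref{wedge}, and near $v$ the pressing of the cone, both rescaled by $\delta$. Where a strip ends on the boundary of $P$ we simply restrict its pressing. These local models differ from the pressings of the strips only within distance $O(\delta)$ of finitely many points. For small $\delta$ they therefore fit together to a map $(\varphi,h)$, which moves points by $O(\delta)$.

Two points with the same image are at distance $O(\delta)$ from each other. They lie in a common local model and hence coincide. The number of pieces is bounded, and continuity in $\delta$ is clear, because only the scale of the models changes.
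\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Decrease each $\delta(c)$ so that the pressings of Lemma \ref{slab} move points by at most $\eta$. Let $[a,b]$ be the range of $z$ on $P$. By compactness (Cousin's lemma), $[a,b]$ can be divided into finitely many intervals, each of the form $[c_i,c_i+\delta_i]$ or $[c_i-\delta_i,c_i]$ with $\delta_i\le\delta(c_i)$.

For $t\in[0,1]$, let $I_t$ be the union of the corresponding intervals $[c_i,c_i+t\delta_i]$ and $[c_i-t\delta_i,c_i]$. Define $(\varphi_t,h_t)\colon P\to\R^3$ to be the pressing of Lemma \ref{slab} over each of these intervals, and the inclusion elsewhere. Each pressing keeps the heights within its own interval. So this map is injective, it depends continuously on $t$, and for $t=0$ it is the inclusion. Put
\[
Z_t(z)=a+\operatorname{length}\bigl([a,z]\setminus I_t\bigr),\qquad f_t=(\varphi_t,\,Z_t\circ h_t).
\]
On a pressed slab $Z_t\circ h_t$ is constant, so $f_t$ is a folding into a horizontal plane. On each remaining slab $f_t$ is a vertical translation. Hence $f_t$ is a folding, with a number of pieces that is bounded independently of $t$. Clearly $f_0$ is the inclusion, and $f_1(P)\subset\{z=a\}$. For every $\varepsilon>0$ the function $z\mapsto Z_t(z)+\varepsilon z$ is strictly increasing, which gives \eqref{noncrossing}.
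\end{proof}

Burago and Zalgaller \cite{bz} proved that a compact connected surface glued from Euclidean triangles has a piecewise linear isometric embedding in $\R^3$ whenever it is orientable or has nonempty boundary. Applying Theorem \ref{main} to such an embedding gives the following.

\begin{cor}
Every compact connected surface glued from finitely many Euclidean triangles, which is orientable or has nonempty boundary, can be folded flat without crossings and with finitely many creases.
\end{cor}

The orientable case is the theorem of \cite{bernhayes}. For non-orientable surfaces, the flat foldings of \cite{infinite} have infinitely many creases.

\section{Future work}
The number $N$ comes from compactness, and we have no bound for it in terms of the geometry of $P$. It would also be interesting to know whether any two isotopic polyhedral surfaces with the same intrinsic metric are joined by a folding motion with finitely many creases. Theorem \ref{main} reduces this to a question about flat states, but does not answer it. Finally, the folds of \cite{alese} and those used here are propagated by the same principle, which suggests asking whether surfaces with curved creases can be flattened in a similar way.

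\end{document}
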